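\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Thresholds of degenerate abelian pairs]
{Log canonical thresholds of degenerate abelian pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\xdiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove that a stable limit $(X,\Theta)$ of complex abelian pairs of
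polarization type $(d_1,\dots,d_g)$ has log canonical threshold at least
$1/d_g$, and we determine when equality holds. The proof rests on a
spanning theorem for multiplier ideals on algebraic tori.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

An abelian pair is a torsor under an abelian variety together with an
effective ample divisor. Alexeev \cite{alexeev-moduli} compactified the
moduli of such pairs by stable semiabelic pairs $(X,\Theta)$. For these,
$(X,c\Theta)$ is semi-log canonical when $c>0$ is small enough. Our aim is
to find out how large $c$ can be, and which pairs are the first to become
unstable as $c$ grows. In the language of \cite{abip}, this is the problem
of locating and describing the first wall. The following theorem solves it
in every dimension and for every polarization type. The terminology is
explained in Section \ref{sec-prel}.

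\begin{thm}\label{thm-main}
Let $(X,\Theta)$ be a stable semiabelic pair of abelian type and of
dimension $g\geq 1$ over $\mathbb C$. Let $\ell$ be the largest lattice
diameter of a cell of its periodic subdivision, and let $\delta$ be the
exponent of the polarization on its abelian part. We put
$$
e=\max\{\ell,\delta\}.
$$
Then the following statements hold.
\begin{itemize}
\item[(1)] $(X,\frac1e\Theta)$ is semi-log canonical, that is,
$\lct(X;\Theta)\geq 1/e$.
\item[(2)] $\lct(X;\Theta)=1/e$ if and only if, for some orbit
$O\subset X$, the divisor $\Theta|_O$ has a component of multiplicity $e$.
\item[(3)] If $\lct(X;\Theta)<1/\ell$, then
$$
\lct(X;\Theta)=\min\{\lct(O;\Theta|_O)\mid
O\ \text{is a closed orbit}\}.
$$
\item[(4)] $e\leq h^0(X,\mathcal O_X(\Theta))$.
\end{itemize}

Suppose in addition that $(X,\Theta)$ is a limit of abelian pairs of type
$(d_1,\dots,d_g)$, where $d_1\mid d_2\mid\dots\mid d_g$.
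\begin{itemize}
\item[(5)] We have $e\leq d_g$. Thus $\lct(X;\Theta)\geq 1/d_g$, with
equality if and only if some $\Theta|_O$ has a component of multiplicity
$d_g$.
\end{itemize}
\end{thm}

Statements (1)--(4) do not require $(X,\Theta)$ to be smoothable. Equality
in (5) occurs for every type and every torus rank (Example \ref{ex-sharp}).
Hence the stable limit of a family $(X_t,c\Theta_t)$ does not depend on $c$
for $0<c\leq 1/d_g$, and for $d_g\geq 2$ the first wall is exactly $1/d_g$
(Corollary \ref{cor-wall}). All the orbits are needed in (2): a reduced
divisor $\Theta$ can attain the bound with $e>1$
(Example \ref{ex-reduced}).

The main new ingredient is a statement about Laurent polynomials. It is
what makes the description of the equality case possible.

\begin{thm}[Spanning theorem]\label{thm-span}
Let $T=\Spec\mathbb C[M]$ be an algebraic torus and let $D$ be an effective
$\mathbb Q$-divisor on $T$ with $\lfloor D\rfloor=0$. Then the multiplier
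ideal $\mathcal J(T,D)\subset\mathbb C[M]$ is spanned, as a vector space,
by those of its elements whose exponents all lie in one real translate of
the relative interior of the Newton polytope of $D$.
\end{thm}

Here is what was known before. Koll\'ar \cite[Theorem 17.13]{kollar} proved
that a principally polarized abelian variety $(A,\Xi)$ is a log canonical
pair. Ein and Lazarsfeld \cite{el} proved the same for $(A,\frac1mD)$ with
$D\in|m\Xi|$, and Hacon \cite{hacon} settled the equality case. After an
isogeny, these results give Theorem \ref{thm-main} for smooth $X$, and we
use them on the closed orbits. Alexeev \cite[Theorem 3.10]{alexeev-lc}
extended Koll\'ar's theorem to limits of principally polarized pairs, and
Tenini \cite{tenini} treated principally polarized stable semiabelic pairs.
Both works concern divisors with $h^0=1$. In higher degree, a uniform
positive lower bound for the threshold is provided by the general theory of
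polarized Calabi--Yau pairs (\cite{kollar-xu}, \cite{birkar}), which gives
no explicit value. To our knowledge, neither the optimal bound nor the
extremal pairs have been determined in the literature.

The proof of Theorem \ref{thm-span} combines two known techniques. The
first is Koll\'ar's torsion-freeness and vanishing theorem, applied to
quotients by subgroups as in generic vanishing theory
(cf.~\cite{el}, \cite{hacon}). The second is the cellular resolution of a
monomial module, due to Bayer and Sturmfels \cite{bs}. Our cells come from
a periodic hyperplane arrangement, like those used on toric varieties by
Bondal \cite{bondal} and by Hanlon, Hicks, and Lazarev \cite{hhl}. We build
the resolution on a log resolution of $D$, which is not toric, and its terms
are sheaves to which Koll\'ar's theorem applies.

The paper is arranged as follows. Section \ref{sec-warm} treats curves.
Section \ref{sec-smooth} recalls the smooth case and describes the analogy
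behind our proof. Section \ref{sec-prel} fixes the notation and states the
results that we quote. The cellular resolution is constructed in Section
\ref{sec-cell}, and a vanishing theorem for its terms is proved in Section
\ref{sec-van}. Theorem \ref{thm-span} follows in Section \ref{sec-span}.
Section \ref{sec-family} deals with families of Laurent polynomials.
Section \ref{sec-proof} contains the proof of Theorem \ref{thm-main}, and
Section \ref{sec-app} gives consequences and examples.

The ground field is always $\mathbb C$.

\section{Warm-ups}\label{sec-warm}

This section illustrates the problem and the method in dimension one. It is
not used in the proofs.

\begin{ex}
Let $X=C_1\cup\dots\cup C_r$ be a cycle of rational curves and let $\Theta$
be an effective ample divisor of degree $d$ supported in the smooth locus.
The periodic subdivision cuts $\mathbb R/d\mathbb Z$ into intervals of
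lengths $\deg\Theta|_{C_i}$, and $\ell$ is the largest of these lengths.
The threshold is the reciprocal of the largest multiplicity of $\Theta$.
So Theorem \ref{thm-main} is clear in this case.

On a smooth elliptic curve, $\mathcal O(\Theta)$ is the $d$-th power of a
principal polarization. On $X$ it has no $d$-th root when $r\geq 2$. The
arguments of \cite{el} and \cite{hacon} apply a vanishing theorem to such a
root, so they cannot simply be repeated on $X$.
\end{ex}

\begin{ex}\label{ex-line}
Let $f_1,\dots,f_s$ be linear polynomials with distinct zeros in
$\mathbb G_m$, and let $0<c_j<1$ be rational numbers. For $v\in\mathbb R$,
consider on $\mathbb P^1$
$$
D_v=\sum_jc_j\xdiv(f_j)+v\xdiv(x),\qquad
\mathcal F_v=\mathcal O_{\mathbb P^1}(K_{\mathbb P^1}-\lfloor D_v\rfloor).
$$
Then $\deg\mathcal F_v=-2+\deg\{D_v\}$. If $s=0$, then
$H^1(\mathbb P^1,\mathcal F_v)\neq0$ exactly for $v\in\mathbb Z$. If
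$s>0$, then $\{D_v\}\neq0$, and $H^1(\mathbb P^1,\mathcal F_v)=0$ even at
the points where $\mathcal F_v$ jumps. Theorem \ref{thm-van} is the
version of this observation in higher dimension.
\end{ex}

\section{Koll\'ar, Ein--Lazarsfeld, and Hacon}\label{sec-smooth}

We recall the results on abelian varieties that we need, and then describe
their counterparts on a torus.

\begin{thm}[{\cite[Proposition 3.5]{el}, \cite{hacon}}]\label{thm-elh}
Let $(A,\Xi)$ be a principally polarized abelian variety, let $m\geq 1$,
and let $D\in|m\Xi|$. Then $(A,\frac1mD)$ is log canonical. If
$\lfloor\frac1mD\rfloor=0$, then it is klt.
\end{thm}

The {\em exponent} of a polarization of type $(\delta_1,\dots,\delta_a)$ is
$\delta_a$. It is the exponent of the kernel of the associated isogeny. On
the zero abelian variety we define it to be $1$.

\begin{cor}\label{cor-ab}
Let $D$ be an effective ample divisor of exponent $\delta$ on an abelian
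variety $A$, and let $0<c\leq1/\delta$. Then $(A,cD)$ is log canonical. If
$\lfloor cD\rfloor=0$, then it is klt.
\end{cor}

\begin{proof}
We may assume that $A\neq0$. Since $A$ is smooth, it is enough to treat
$c=1/\delta$. Choose a symplectic basis $\alpha_i,\beta_i$ of
$H_1(A,\mathbb Z)$ in which the Riemann form of $D$ takes the value
$\delta_i$ on $(\alpha_i,\beta_i)$. On the sublattice generated by the
$\alpha_i$ and the $(\delta/\delta_i)\beta_i$, this form is $\delta$ times
a unimodular form. Hence there is an isogeny $p:A'\to A$ with
$p^*D\equiv\delta\Xi$ for a principal polarization $\Xi$. After translating
$\Xi$, we have $p^*D\in|\delta\Xi|$. As $p$ is \'etale and surjective,
Theorem \ref{thm-elh} gives the result.
\end{proof}

\begin{say}[An analogy]
Theorem \ref{thm-elh} is proved by twisting a multiplier ideal by the line
bundles algebraically equivalent to $\Xi$. Each of them has only one
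section. On a torus with character lattice $M$ we use the following
substitutes.

\medskip
\begin{center}
{\small
\begin{tabular}{l|l}
Abelian variety & Torus\\ \hline
numerical class of $D$ & Newton polytope $K$ of $D$\\
twist by $\operatorname{Pic}^0$ & translation of $K$ by $M_{\mathbb R}$\\
$h^0=1$ & at most one interior lattice point\\
Fourier--Mukai transform & cellular resolution
\end{tabular}}
\end{center}
\medskip

A polytope can be scaled by any positive rational number. This is why the
missing root of $\mathcal O_X(\Theta)$ causes no trouble.
\end{say}

\section{Preliminaries}\label{sec-prel}

We use the standard notions of log canonical (lc), Kawamata log terminal
(klt), and semi-log canonical pairs, and of multiplier ideals
(see \cite{kollar-sing} and \cite[Chapter 9]{laza}). The round-down and the
fractional part of a divisor $D$ are denoted by $\lfloor D\rfloor$ and
$\{D\}$. For an effective divisor $D$ on a smooth variety $V$, we put
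$\lct(V;D)=\sup\{c\mid (V,cD)\ \text{is lc}\}$. We allow the value $\infty$
and put $1/0=\infty$.

\begin{say}[Newton polytopes]
Let $M$ be a lattice and let $T=\Spec\mathbb C[M]$. We write $x^u$ for the
character $u\in M$. For $0\neq f\in\mathbb C[M]$, the polytope
$\Newt(f)\subset M_{\mathbb R}$ is the convex hull of the exponents of $f$.
Let $D=\sum_jc_j\xdiv(f_j)$ be an effective $\mathbb Q$-divisor on $T$,
where the $\xdiv(f_j)$ are distinct prime divisors. We put
$$
\Newt(D)=\sum_jc_j\Newt(f_j).
$$
This Minkowski sum is well defined up to translation. Since
$\Newt(ff')=\Newt(f)+\Newt(f')$, the polytope $\Newt(c\xdiv(f))$ is a
translate of $c\Newt(f)$ for every $f\neq0$.
\end{say}

\begin{defn}[Lattice diameter]
The {\em lattice diameter} of a rational polytope
$K\subset M_{\mathbb R}$ is
$$
\ell(K)=\max\{t\geq0\mid tu\in K-K\ \text{for some}\
u\in M\setminus\{0\}\}.
$$
We put $\ell(K)=0$ if $M=0$. Thus $\ell(K)$ is the largest lattice length
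of a segment of rational direction in $K$. The endpoints of the segment
need not be lattice points.
\end{defn}

The number $\ell(K)$ is rational, invariant under translation, monotone in
$K$, and homogeneous of degree one.

\begin{lem}\label{lem-diam}
The lattice diameter has the following properties.
\begin{itemize}
\item[(i)] Every coefficient of an effective $\mathbb Q$-divisor $D$ on $T$
is at most $\ell(\Newt(D))$.
\item[(ii)] If $\ell(K)\leq1$, then every real translate of the relative
interior of $K$ contains at most one point of $M$.
\item[(iii)] Let $m$ be a positive integer. If $Q$ is a cell of an
$mM$-periodic subdivision of $M_{\mathbb R}$ into lattice polytopes, then
$\ell(Q)\leq m$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The polytope $\Newt(f_j)$ contains two lattice points, and $\Newt(D)$
contains a translate of $c_j\Newt(f_j)$.

(ii) A segment joining two points of the relative interior can be prolonged
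inside the polytope.

(iii) We may assume that $Q$ is a maximal cell. If $\ell(Q)>m$, then there
is $u\in M\setminus\{0\}$ such that the interiors of $Q$ and $Q+mu$ meet.
This is impossible, because they are different cells.
\end{proof}

\begin{say}[Stable semiabelic pairs]\label{say-ssap}
Let $G$ be a semiabelian variety of dimension $g$, an extension of an
abelian variety $A$ by a torus $T=\Spec\mathbb C[M]$. A {\em stable
semiabelic pair} $(X,\Theta)$ consists of a connected seminormal projective
$G$-variety $X$ of dimension $g$, possibly reducible, and an effective
ample Cartier divisor $\Theta$. One requires that there be finitely many
orbits, that all stabilizers be subtori of $T$, and that $\Theta$ contain
no orbit. We call $A$ the {\em abelian part} and $\dim T$ the {\em torus
rank}.

Alexeev attaches to such a pair a complex of lattice polytopes. We say that
the pair is {\em of abelian type} if this complex is $\mathcal S/\Gamma$,
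where $\Gamma\subset M$ is a sublattice of finite index and $\mathcal S$ is
a $\Gamma$-periodic subdivision of $M_{\mathbb R}$ into lattice polytopes.
We need the following facts about pairs of abelian type. They are part of
the structure theory of \cite{alexeev-moduli}; see also
\cite[Section 5]{alexeev-icm} and \cite[Section 3]{alexeev-lc}.
\begin{itemize}
\item[(a)] The orbits correspond to the cells of $\mathcal S$ modulo
$\Gamma$. The orbit $O$ of a cell $Q$ is a torsor under a quotient of $G$
whose torus $T_Q$ has character lattice $M\cap\mathbb R(Q-Q)$.
\item[(b)] The normalization $X_Q$ of $\overline O$ is a Zariski locally
trivial bundle over the $A$-torsor $O/T_Q$. Its fiber is the projective
toric variety $Z_Q$ of $Q$, and $\mathcal O_X(\Theta)$ restricts on the
fibers to the line bundle $L_Q$ defined by $Q$.
\item[(c)] The closed orbits correspond to the vertices. They are torsors
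under $A$, and $\Theta$ induces the same polarization $\lambda_A$ on all of
them. If $\lambda_A$ has type $(\delta_1,\dots,\delta_a)$, then
$$
h^0(X,\mathcal O_X(\Theta))=[M:\Gamma]\,\delta_1\cdots\delta_a.
$$
\item[(d)] $X$ is semi-log canonical and $K_X\equiv0$. Its normalization is
the disjoint union of the $X_Q$ for the maximal cells $Q$ modulo $\Gamma$.
The conductor on $X_Q$ is the reduced complement $\partial X_Q$ of the open
orbit.
\end{itemize}
Since stabilizers are connected, every orbit of $X_Q$ maps isomorphically
onto an orbit of $X$. We also write $\Theta$ for its pull-back to $X_Q$,
and we put
$$
\lct(X;\Theta)=\sup\{c\mid (X_Q,\partial X_Q+c\Theta)\
\text{is lc for all maximal}\ Q\}.
$$
By (d), the pair $(X,c\Theta)$ is semi-log canonical exactly when
$0\leq c\leq\lct(X;\Theta)$. The invariants in Theorem \ref{thm-main} are
$\ell=\max_{Q\in\mathcal S}\ell(Q)$ and the exponent $\delta$ of
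$\lambda_A$.
\end{say}

\begin{say}[Limits]\label{say-limit}
Consider an abelian pair over $\mathbb C((t))$, with associated
polarization $\lambda:A_\eta\to A_\eta^\vee$. After a finite base change,
it extends uniquely to a family of stable semiabelic pairs
(\cite[Section 5.7]{alexeev-moduli}). The special fiber $(X,\Theta)$ is
called its {\em limit}. It is constructed from the degeneration data of
\cite{fc}, is of abelian type, and has the following description.

The varieties $A_\eta$ and $A_\eta^\vee$ have semiabelian reductions $G$
and $G'$, and $G$ is the group acting on $X$. The homomorphism $G\to G'$
induced by $\lambda$ gives $\lambda_A$ on the abelian parts. On the
character lattices it gives an injection $M'\to M$ with image $\Gamma$.
\end{say}

The next theorem is due to Koll\'ar \cite[Corollary 10.15]{kollar}. It is
also the case $\lfloor B\rfloor=0$ of \cite[Theorem 6.3]{fujino}.

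\begin{thm}[Torsion-freeness and vanishing]\label{thm-kollar}
Let $h:Y\to Z$ be a surjective morphism of projective varieties with $Y$
smooth. Let $B$ be an effective $\mathbb Q$-divisor on $Y$ with simple
normal crossing support and $\lfloor B\rfloor=0$. Let $L$ be a Cartier
divisor with $L-(K_Y+B)\sim_{\mathbb Q}h^*H$, where $H$ is a
$\mathbb Q$-Cartier $\mathbb Q$-divisor on $Z$.
\begin{itemize}
\item[(i)] The sheaves $R^jh_*\mathcal O_Y(L)$ are torsion-free.
\item[(ii)] If $H$ is ample, then $H^i(Z,R^jh_*\mathcal O_Y(L))=0$ for all
$i>0$ and all $j$.
\end{itemize}
\end{thm}

Adjunction and its inversion \cite{kawakita}, applied to one divisor at a
time, give the following statement.

\begin{thm}[Inversion of adjunction]\label{thm-ioa}
Let $H_1+\dots+H_r$ be a simple normal crossing divisor on a smooth variety
$V$, and let $p\in W=H_1\cap\dots\cap H_r$. Let $D$ be an effective
$\mathbb Q$-divisor whose support does not contain the germ of $W$ at $p$.
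Then $(V,\sum_iH_i+D)$ is lc at $p$ if and only if $(W,D|_W)$ is lc at $p$.
\end{thm}

\section{A cellular resolution}\label{sec-cell}

Here we attach to a divisor on a torus a family of invertible sheaves
indexed by $M_{\mathbb R}$, and we arrange them into an exact complex. The
notation introduced below stays in force until the end of the proof of
Theorem \ref{thm-span}.

\begin{say}[Setting]\label{say-setting}
Let $M$ have rank $n\geq1$. Let $D=\sum_jc_j\xdiv(f_j)$ be a
$\mathbb Q$-divisor on $T$, where the $\xdiv(f_j)$ are distinct prime
divisors and $0<c_j<1$. We assume that $K=\sum_jc_j\Newt(f_j)$ has
dimension $n$.

Let $Z\supset T$ be a smooth projective toric variety whose fan refines the
normal fan of $K$. Let $\mu:Y\to Z$ be a projective birational morphism from
a smooth variety such that the union of $E=\mu^{-1}(Z\setminus T)$,
$\Exc(\mu)$, and the strict transform of $\Supp D$ is a simple normal
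crossing divisor. Let $E_1,\dots,E_N$ be the components of $E$. We define
$\rho_i\in\Hom(M,\mathbb Z)$ by $\langle u,\rho_i\rangle=\ord_{E_i}(x^u)$.
We take $K_Y$ to be the divisor of a non-zero invariant $n$-form on $T$.

For $v\in M_{\mathbb R}$ we put
$$
D_v=\sum_jc_j\xdiv_Y(f_j)+\sum_i\langle v,\rho_i\rangle E_i,
\qquad
\mathcal F_v=\mathcal O_Y(K_Y-\lfloor D_v\rfloor).
$$
All the $\mathcal F_v$ are regarded as subsheaves of the constant sheaf
$\mathbb C(Y)$. If $v$ is rational, then $D_v\sim_{\mathbb Q}0$. Let
$a_i(v)$ be the coefficient of $E_i$ in $D_v$. It is an affine function of
$v$ with linear part $\rho_i$ and rational constant term.
\end{say}

\begin{lem}\label{lem-sections}
The sheaves $\mathcal F_v$ have the following properties.
\begin{itemize}
\item[(i)] A non-zero element $\varphi\in H^0(Y,\mathcal F_v)$ belongs to
$\mathcal J(T,D)$, and $\Newt(\varphi)$ lies in the interior of $K+v$.
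\item[(ii)] For every $\varphi\in\mathcal J(T,D)$ there are finitely many
points $v_1,\dots,v_s\in M_{\mathbb R}$ such that $\varphi$ is a global
section of $\mathcal F_{v_1}+\dots+\mathcal F_{v_s}$.
\end{itemize}
Moreover, $\rho_i\neq0$ for every $i$.
\end{lem}

\begin{proof}
On $Y^\circ=Y\setminus E$, the divisor $K_Y-\lfloor D_v\rfloor$ equals
$K_{Y^\circ/T}-\lfloor\mu^*D\rfloor$. Hence
$H^0(Y^\circ,\mathcal F_v)=\mathcal J(T,D)$ for every $v$.

(i) Let $E_i$ be the strict transform of a toric divisor of $Z$. Its
coefficient in $K_Y$ is $-1$, and
$\ord_{E_i}(f)=\min_{\Newt(f)}\rho_i$ for every non-zero Laurent polynomial
$f$. Therefore
$$
\min_{\Newt(\varphi)}\rho_i\geq\lfloor a_i(v)\rfloor+1>a_i(v)
=\min_{K+v}\rho_i.
$$
The inner normals of all the facets of $K$ occur among these $\rho_i$. This
proves (i).

(ii) Cover $Z$ by the toric charts $\mathbb A^n$ of the maximal cones. For
each chart, let $x^w$ be the product of its coordinates. This is an
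equation of $Z\setminus T$ on the chart. So
$\langle w,\rho_i\rangle\geq1$ whenever $E_i$ meets the inverse image of the
chart. In particular $\rho_i\neq0$. For $t\gg0$, the function $\varphi$ is
then a section of $\mathcal F_{-tw}$ over that inverse image. There are only
finitely many charts, and (ii) follows.
\end{proof}

\begin{say}[Cells]\label{say-cells}
The hyperplanes $\{a_i=k\}$, for $1\leq i\leq N$ and $k\in\mathbb Z$, divide
$M_{\mathbb R}$ into relatively open rational convex polyhedra. In Sections
\ref{sec-cell}--\ref{sec-span}, a {\em cell} means one of these. The cells
are bounded, because the $\rho_i$ span the dual space.

The sheaf $\mathcal F_v$ depends only on the cell $\sigma$ containing $v$,
and we denote it by $\mathcal F_\sigma$. If $\sigma\subset\overline\tau$,
then $\mathcal F_\sigma\subset\mathcal F_\tau$, since the round-down is
upper semicontinuous.

For a positive integer $b$, the set
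$$
U=\{v\in M_{\mathbb R}\mid -b<a_i(v)<b\ \text{for all}\ i\}
$$
is open and convex, and it is a finite union of cells. We put
$$
\mathcal C^j=\bigoplus_{\sigma\subset U,\ \dim\sigma=j}\mathcal F_\sigma,
\qquad
\mathcal F_U=\sum_{v\in U}\mathcal F_v\subset\mathbb C(Y).
$$
Orient all the cells, using one fixed orientation of $M_{\mathbb R}$ for
those of dimension $n$. The inclusions
$\mathcal F_\sigma\subset\mathcal F_\tau$, multiplied by the incidence
numbers, define maps $\mathcal C^j\to\mathcal C^{j+1}$. Summation defines a
map $\mathcal C^n\to\mathcal F_U$.
\end{say}

\begin{prop}\label{prop-res}
The sequence
$$
0\to\mathcal C^0\to\mathcal C^1\to\dots\to\mathcal C^n\to\mathcal F_U\to0
$$
is exact.
\end{prop}

\begin{proof}
We check this at a closed point $y\in Y$ by the method of \cite{bs}. After
renumbering, let $E_1,\dots,E_r$ be the components of $E$ through $y$, with
local equations $t_1,\dots,t_r$. The case $r=0$ is allowed. For a cell
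$\sigma$ and $v\in\sigma$, put
$$
k(\sigma)=(\lfloor a_1(v)\rfloor,\dots,\lfloor a_r(v)\rfloor)
\in\mathbb Z^r.
$$
There is a rational function $\gamma$, independent of $\sigma$, such that
the stalk of $\mathcal F_\sigma$ at $y$ is
$\gamma\,t^{k(\sigma)}\mathcal O_{Y,y}$.

Let $R=\mathbb C[t_1,\dots,t_r]$. Form the analogous sequence of
$\mathbb Z^r$-graded $R$-modules, with $t^{k(\sigma)}R$ in place of
$\mathcal F_\sigma$. The homomorphism $R\to\mathcal O_{Y,y}$ is flat, and
the stalk of our sequence is obtained from this one by base change. So it
is enough to prove exactness in each degree $k\in\mathbb Z^r$.

The degree $k$ part of $t^{k(\sigma)}R$ is $\mathbb C$ if
$k(\sigma)\leq k$ componentwise, and zero otherwise. For
$\sigma\subset U$, this inequality says that $\sigma$ lies in
$$
U_k=\{v\in U\mid a_i(v)<k_i+1\ \text{for}\ 1\leq i\leq r\}.
$$
The set $U_k$ is open and convex, and is a union of cells. If it is empty,
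then the whole sequence vanishes in degree $k$. Otherwise the last term is
$\mathbb C$ in degree $k$, and the preceding terms form the cellular
cochain complex of the $n$-ball $\overline{U_k}$ relative to its boundary.
The cohomology of this complex is concentrated in degree $n$, where
summation over the $n$-cells identifies it with $\mathbb C$.
\end{proof}

\section{Vanishing theorem}\label{sec-van}

The terms of the resolution satisfy the following vanishing theorem. The
condition $0<c_j<1$ is used in the last step of its proof.

\begin{thm}\label{thm-van}
In the setting of {\em \ref{say-setting}}, let $\sigma$ be a cell of
codimension $k\geq1$. Then
$$
H^k(Y,\mathcal F_\sigma)=0.
$$
\end{thm}

\begin{proof}
Let $M_\sigma\subset M$ be the lattice of vectors parallel to $\sigma$. It
is saturated and has rank $m=n-k$. It defines a surjective homomorphism
$$
q:T\to T_\sigma=\Spec\mathbb C[M_\sigma]
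$$
whose kernel is a torus of dimension $k$. We embed $T_\sigma$ in
$\mathbb P^m$ as the complement of the union $\Lambda$ of the coordinate
hyperplanes. If $m=0$, then $\Lambda$ is empty.

\setcounter{step}{0}
\begin{step}
We first extend $q$ to a morphism. Choose a projective birational morphism
$\nu:Y'\to Y$ from a smooth variety such that $q$ induces a morphism
$h:Y'\to\mathbb P^m$. We can arrange that $\nu$ is an isomorphism over
$Y\setminus E$ and that the inverse image of the simple normal crossing
divisor in \ref{say-setting} has simple normal crossing support. For a
rational point $v\in\sigma$, put
$$
L=K_{Y'}-\lfloor\nu^*D_v\rfloor,\qquad B=\{\nu^*D_v\}.
$$
Since $\Supp D_v$ has simple normal crossings, we have
$\nu_*\mathcal O_{Y'}(L)\simeq\mathcal F_v$ and
$R^i\nu_*\mathcal O_{Y'}(L)=0$ for $i>0$
(\cite[Lemma 9.2.19 and Theorem 9.4.1]{laza}). Thus
$$
H^k(Y,\mathcal F_\sigma)\simeq H^k(Y',\mathcal O_{Y'}(L)).
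$$
Note also that
$$
L-(K_{Y'}+B)=-\nu^*D_v\sim_{\mathbb Q}0.
$$
\end{step}

\begin{step}
We now choose $v$. Let $P$ be a component of $h^*\Lambda$. Some character
in $M_\sigma$ vanishes along $P$. So the coefficient of $P$ in $\nu^*D_v$
is a non-constant affine function of $v\in\sigma$. We choose a rational
point $v\in\sigma$ at which none of these finitely many functions takes an
integral value. Then $\Supp h^*\Lambda\subset\Supp B$.

For a small rational number $\varepsilon>0$, the divisor
$B_\varepsilon=B-\varepsilon h^*\Lambda$ is effective, has simple normal
crossing support, and satisfies $\lfloor B_\varepsilon\rfloor=0$. Moreover,
$$
L-(K_{Y'}+B_\varepsilon)\sim_{\mathbb Q}h^*(\varepsilon\Lambda).
$$
By Theorem \ref{thm-kollar} (ii) and the Leray spectral sequence,
$$
H^k(Y',\mathcal O_{Y'}(L))\simeq
H^0(\mathbb P^m,R^kh_*\mathcal O_{Y'}(L)).
$$
For $m=0$ this isomorphism is trivial.
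\end{step}

\begin{step}
By Theorem \ref{thm-kollar} (i), the sheaf $R^kh_*\mathcal O_{Y'}(L)$ is
torsion-free. It therefore suffices to prove that
$H^k(F,\mathcal O_F(L))=0$ for a general fiber $F$ of $h$. Such a fiber is
smooth and irreducible of dimension $k$. By Serre duality, we have to show
that $K_F-L|_F$ has no non-zero section. Since
$$
K_F-L|_F\sim_{\mathbb Q}-B|_F,
$$
it is enough to see that the effective divisor $B|_F$ is not zero.

If $\xdiv(f_j)$ does not dominate $T_\sigma$, then it is the inverse image
of a prime divisor on $T_\sigma$. In that case $f_j$ is a monomial times an
element of $\mathbb C[M_\sigma]$. This cannot hold for all $j$, because
$\dim K=n>m$. So some $\xdiv(f_j)$ dominates $T_\sigma$. Its strict
transform on $Y'$ meets $F$, and it appears in $B$ with coefficient
$\{c_j\}=c_j>0$. Hence $B|_F\neq0$.
\end{step}
The theorem is proved.
\end{proof}

\section{Spanning theorem}\label{sec-span}

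We can now prove Theorem \ref{thm-span} and deduce from it the analogue of
Theorem \ref{thm-elh} for tori.

\begin{proof}[Proof of {\em Theorem \ref{thm-span}}]
Let $K=\Newt(D)$ and $M_1=M\cap\mathbb R(K-K)$, and choose a splitting
$M=M_1\oplus M_2$. Then $D$ is the pull-back of a divisor $D_1$ on
$T_1=\Spec\mathbb C[M_1]$, and
$$
\mathcal J(T,D)=\mathcal J(T_1,D_1)\otimes_{\mathbb C}\mathbb C[M_2].
$$
So we may assume that $M=M_1$. The case $M=0$ is trivial. Otherwise we are
in the setting of \ref{say-setting}.

Let $\varphi\in\mathcal J(T,D)$. By Lemma \ref{lem-sections} (ii), we have
$\varphi\in H^0(Y,\mathcal F_U)$ when the integer $b$ in \ref{say-cells} is
large. By Theorem \ref{thm-van},
$$
H^k(Y,\mathcal C^{n-k})=0\qquad\text{for}\ 1\leq k\leq n.
$$
Let $\mathcal Z_k$ be the image of
$\mathcal C^{n-k}\to\mathcal C^{n-k+1}$, and put $\mathcal Z_{n+1}=0$.
Proposition \ref{prop-res} gives exact sequences
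$$
0\to\mathcal Z_1\to\mathcal C^n\to\mathcal F_U\to0,
\qquad
0\to\mathcal Z_{k+1}\to\mathcal C^{n-k}\to\mathcal Z_k\to0.
$$
The sequences on the right yield injections
$$
H^1(Y,\mathcal Z_1)\hookrightarrow H^2(Y,\mathcal Z_2)\hookrightarrow
\dots\hookrightarrow H^{n+1}(Y,\mathcal Z_{n+1})=0.
$$
Hence $H^0(Y,\mathcal C^n)\to H^0(Y,\mathcal F_U)$ is surjective. In other
words, $\varphi$ is a finite sum of global sections of sheaves
$\mathcal F_v$. Each summand has the required form by Lemma
\ref{lem-sections} (i).
\end{proof}

\begin{cor}\label{cor-torus}
Let $D$ be an effective $\mathbb Q$-divisor on a torus $T$ such that
$\ell(\Newt(D))\leq1$. Then $(T,D)$ is lc. If $\lfloor D\rfloor=0$, then
$(T,D)$ is klt.
\end{cor}

\begin{proof}
Assume first that $\lfloor D\rfloor=0$. By Theorem \ref{thm-span} and Lemma
\ref{lem-diam} (ii), the non-zero ideal $\mathcal J(T,D)$ is spanned by
monomials. Monomials are units, so $(T,D)$ is klt.

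In general, the coefficients of $D$ are at most $1$ by Lemma
\ref{lem-diam} (i). By the first case, $(T,cD)$ is klt for every rational
$c$ with $0<c<1$. Therefore $(T,D)$ is lc.
\end{proof}

\begin{rem}
The assumption $\lfloor D\rfloor=0$ in Theorem \ref{thm-span} is necessary.
If $f$ is not a monomial, then $\mathcal J(T,\xdiv(f))=(f)$, and no non-zero
multiple of $f$ has its exponents in a translate of the relative interior
of $\Newt(f)$.
\end{rem}

\section{Families of Laurent polynomials}\label{sec-family}

An orbit of a stable semiabelic pair is a torus bundle over an abelian
variety. In this section we show that, in the range of Corollary
\ref{cor-torus}, the singularities of a divisor on a torus bundle are
governed by an ideal on the base.

\begin{thm}\label{thm-family}
Let $S$ be a smooth irreducible affine variety, and let
$$
\theta=\sum_{u\in Q\cap M}\theta_ux^u\in\mathcal O(S)[M]
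$$
be non-zero, where $Q$ is a lattice polytope. Let $\Theta=\xdiv(\theta)$ on
$S\times T$, and let $\mathfrak a\subset\mathcal O(S)$ be the ideal
generated by the $\theta_u$. Let $c>0$ be a rational number with
$c\,\ell(Q)\leq1$.
\begin{itemize}
\item[(i)] $(S\times T,c\Theta)$ is lc if and only if $(S,\mathfrak a^c)$
is lc.
\item[(ii)] $(S\times T,c\Theta)$ is klt if and only if $(S,\mathfrak a^c)$
is klt and $\lfloor c\Theta\rfloor=0$.
\end{itemize}
\end{thm}

\begin{proof}
The conditions are necessary, because
$\theta\in\mathfrak a\cdot\mathcal O_{S\times T}$. We prove that they are
sufficient.

Let $S'\to S$ be a log resolution of $\mathfrak a$, with
$\mathfrak a\cdot\mathcal O_{S'}=\mathcal O_{S'}(-F)$, and put
$\Delta=cF-K_{S'/S}$. The pull-back of $\Theta$ to $S'\times T$ is
$F\times T+\Theta'$, where $\Theta'$ is effective and contains no fiber
$\{s\}\times T$. The crepant pull-back of $(S\times T,c\Theta)$ is
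\begin{equation}\label{eq-crepant}
(S'\times T,\ \Delta\times T+c\Theta').
\end{equation}

\setcounter{step}{0}
\begin{step}\label{fam-1}
Let $s\in S'$ be a closed point, and let $H$ be the sum of the coordinate
hyperplanes of any local coordinate system at $s$. The restriction of
$\Theta'$ to $\{s\}\times T$ is the divisor of a non-zero Laurent polynomial
with exponents in $Q$. By Corollary \ref{cor-torus} and Theorem
\ref{thm-ioa}, the pair
\begin{equation}\label{eq-H}
(S'\times T,\ H\times T+c\Theta')
\end{equation}
is lc near $\{s\}\times T$.

If $(S,\mathfrak a^c)$ is lc, then the coefficients of $\Delta$ are at most
$1$. For each $s$ we can then choose the coordinates so that $\Delta\leq H$
near $s$. Thus all the discrepancies of (\ref{eq-crepant}) are at least
$-1$. This proves (i).
\end{step}

\begin{step}\label{fam-2}
Assume that $(S,\mathfrak a^c)$ is klt, so that the coefficients of
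$\Delta$ are less than $1$. Let $P$ be a prime divisor over $S'\times T$
with discrepancy $-1$ for (\ref{eq-crepant}). We claim that its center $C$
dominates $S'$.

Suppose that the closure $W$ of the image of $C$ is different from $S'$.
There are a point $s$ in the image of $C$ and local coordinates at $s$ such
that $H\supset W\cup\Supp\Delta$ near $s$. Indeed, any $s$ will do if
$W\subset\Supp\Delta$, and otherwise we take a smooth point of $W$ outside
$\Supp\Delta$. Near $s$, the divisor $H-\Delta$ is effective with support
$H$. Hence $(H-\Delta)\times T$ has positive order along $P$, and the
discrepancy of $P$ for (\ref{eq-H}) is less than $-1$. Since $C$ meets
$\{s\}\times T$, this contradicts Step \ref{fam-1}.
\end{step}

\begin{step}
Assume moreover that $\lfloor c\Theta\rfloor=0$, and suppose that
$(S\times T,c\Theta)$ is not klt. Take a log resolution of this pair. By
Steps \ref{fam-1} and \ref{fam-2}, it contains a divisor of discrepancy
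$-1$ which dominates $S$. By generic smoothness, the resolution restricts to
a log resolution of the fiber $(T,c\Theta_s)$ over a general point
$s\in S$. So $(T,c\Theta_s)$ is not klt. For the same reason, the
multiplicities of $\Theta_s$ are among those of $\Theta$, and
$\lfloor c\Theta_s\rfloor=0$. This contradicts Corollary \ref{cor-torus}.
\end{step}
Statement (ii) follows.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

Throughout this section, $(X,\Theta)$ is a stable semiabelic pair of
abelian type, with the notation of \ref{say-ssap}. We begin by showing that
the threshold can be computed orbit by orbit.

\begin{lem}\label{lem-orbits}
We have
$$
\lct(X;\Theta)=\min_O\lct(O;\Theta|_O),
$$
where $O$ runs over all the orbits of $X$.
\end{lem}

\begin{proof}
Let $Q$ be a maximal cell and let $c>0$ be rational. It is enough to show
that $(X_Q,\partial X_Q+c\Theta)$ is lc if and only if $(O,c\Theta|_O)$ is
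lc for all the orbits $O$ of $X_Q$. By \ref{say-ssap} (b), we may replace
$X_Q$ with $S\times Z_Q$, where $S$ is smooth. The orbits are then replaced
with the products of $S$ and the torus orbits of $Z_Q$.

A toric resolution $Z'\to Z_Q$ is crepant for the toric boundaries. Every
torus orbit of $Z'$ maps smoothly onto a torus orbit of $Z_Q$, and all the
orbits of $Z_Q$ arise in this way. So we may replace $Z_Q$ with $Z'$ and
$\Theta$ with its pull-back. Now the boundary has simple normal crossings,
the orbits are its open strata, and $\Theta$ contains none of them. The
assertion follows from Theorem \ref{thm-ioa}, applied at each point to the
boundary components through that point.
\end{proof}

The next proposition passes from the closed orbits to all the others.

\begin{prop}\label{prop-closed}
Let $c>0$ be a rational number with $c\,\ell\leq1$, and let $O$ be an orbit.
\begin{itemize}
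\item[(i)] If $(O',c\Theta|_{O'})$ is lc for every closed orbit $O'$, then
$(O,c\Theta|_O)$ is lc.
\item[(ii)] If $(O',c\Theta|_{O'})$ is klt for every closed orbit $O'$ and
$\lfloor c\Theta|_O\rfloor=0$, then $(O,c\Theta|_O)$ is klt.
\end{itemize}
\end{prop}

\begin{proof}
Let $Q$ be the cell of $O$, translated so that $0$ is one of its vertices.
By \ref{say-ssap} (b), the base $O/T_Q$ is covered by affine open sets $S$
over which $X_Q$ is $S\times Z_Q$ and $\mathcal O(\Theta)$ is the pull-back
of $L_Q$. Over such an $S$, the orbit $O$ is $S\times T_Q$, and $\Theta$ is
defined by a section
$$
\theta=\sum_{u\in Q\cap M}\theta_ux^u,\qquad\theta_u\in\mathcal O(S).
$$
Let $z\in Z_Q$ be the fixed point corresponding to the vertex $0$. Then
$S\times\{z\}$ is an open subset of a closed orbit, and $\Theta$ restricts
on it to $\xdiv(\theta_0)$. So $(S,c\xdiv(\theta_0))$ is lc in case (i) and
klt in case (ii). The same holds for $(S,\mathfrak a^c)$, where
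$\mathfrak a$ is generated by all the $\theta_u$, because
$\theta_0\in\mathfrak a$. Since $c\,\ell(Q)\leq1$, we conclude by Theorem
\ref{thm-family}.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{thm-main}}]
(1) Put $c=1/e$. Since $c\leq1/\delta$, the pair $(O',c\Theta|_{O'})$ is lc
for every closed orbit $O'$, by \ref{say-ssap} (c) and Corollary
\ref{cor-ab}. Since $c\,\ell\leq1$, Proposition \ref{prop-closed} (i) gives
the same for every orbit. Hence $\lct(X;\Theta)\geq1/e$ by Lemma
\ref{lem-orbits}.

(2) By the proof of (1), no component of any $\Theta|_O$ has multiplicity
greater than $e$. If some component has multiplicity $e$, then
$\lct(X;\Theta)=1/e$ by Lemma \ref{lem-orbits}. Otherwise
$\lfloor\frac1e\Theta|_O\rfloor=0$ for every $O$. Then
$(O,\frac1e\Theta|_O)$ is klt for the closed orbits by Corollary
\ref{cor-ab}, and so for all the orbits by Proposition
\ref{prop-closed} (ii). There are finitely many orbits, and Lemma
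\ref{lem-orbits} gives $\lct(X;\Theta)>1/e$.

(3) Let $c_0$ be the minimum of the thresholds of the closed orbits. Lemma
\ref{lem-orbits} and Proposition \ref{prop-closed} (i) show that
$$
\min\{c_0,1/\ell\}\leq\lct(X;\Theta)\leq c_0.
$$
If $\lct(X;\Theta)<1/\ell$, this forces $\lct(X;\Theta)=c_0$.

(4) The lattice $\Gamma$ contains $[M:\Gamma]M$. So $\ell\leq[M:\Gamma]$ by
Lemma \ref{lem-diam} (iii). By \ref{say-ssap} (c), both $[M:\Gamma]$ and
$\delta$ are at most $h^0(X,\mathcal O_X(\Theta))$.

(5) We use the notation of \ref{say-limit}. The kernel of $\lambda$ is
killed by $d_g$. Hence there is a homomorphism
$\lambda':A_\eta^\vee\to A_\eta$ with $\lambda'\circ\lambda=d_g$. By the
functoriality of N\'eron models, we obtain homomorphisms $G\to G'\to G$
whose composite is multiplication by $d_g$.

On the abelian parts, this shows that $d_g$ kills the kernel of
$\lambda_A$. So $\delta\leq d_g$. On the character lattices, it shows that
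multiplication by $d_g$ factors as $M\to M'\to M$. So $d_gM\subset\Gamma$,
and $\ell\leq d_g$ by Lemma \ref{lem-diam} (iii). Thus $e\leq d_g$, and
$\lct(X;\Theta)\geq1/d_g$ by (1).

If $\lct(X;\Theta)=1/d_g$, then $e=d_g$, and (2) provides a component of
multiplicity $d_g$. The converse follows from Lemma \ref{lem-orbits}.
\end{proof}

\section{Consequences and examples}\label{sec-app}

This last section records what Theorem \ref{thm-main} says about
pluri-theta divisors and about wall crossing, and shows that it is sharp.
The first corollary extends the theorems of Ein--Lazarsfeld and Hacon to
the boundary of the moduli space.

\begin{cor}\label{cor-pluri}
Let $(X,\Xi)$ be a stable semiabelic pair of abelian type with
$h^0(X,\mathcal O_X(\Xi))=1$. Let $D\in|m\Xi|$ contain no orbit. Then
$(X,\frac1mD)$ is semi-log canonical. Moreover, $\lct(X;D)=1/m$ if and only
if some $D|_O$ has a component of multiplicity $m$.
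\end{cor}

\begin{proof}
For $(X,\Xi)$ we have $\ell\leq1$ and $\delta=1$, by Theorem
\ref{thm-main} (4). The pair $(X,D)$ is again of abelian type. Its
subdivision and its polarization on the abelian part are $m$ times those of
$(X,\Xi)$. Hence $e\leq m$ for $(X,D)$. The assertions follow from Theorem
\ref{thm-main} (1), (2) and Lemma \ref{lem-orbits}.
\end{proof}

\begin{ex}\label{ex-sharp}
Fix a type $(d_1,\dots,d_g)$ and an integer $0\leq r\leq g$. Let $C_i$ be an
irreducible nodal cubic for $i\leq r$ and an elliptic curve for $i>r$. Let
$p_i\in C_i$ be a smooth point. We put
$$
X=C_1\times\dots\times C_g,\qquad
\Theta=\sum_id_i\operatorname{pr}_i^*(p_i).
$$
Deform each $C_i$ to a smooth elliptic curve, and $d_ip_i$ to a sum of $d_i$
distinct points. This exhibits $(X,\Theta)$ as a limit of abelian pairs
$(X_t,\Theta_t)$ of type $(d_1,\dots,d_g)$ in which $\Theta_t$ is a reduced
simple normal crossing divisor. The torus rank of $X$ is $r$, and
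$\lct(X;\Theta)=1/d_g$.
\end{ex}

Recall that a projective pair $(V,B)$ is {\em stable} in the sense of
Koll\'ar, Shepherd-Barron, and Alexeev if it is semi-log canonical and
$K_V+B$ is ample.

\begin{cor}[The first wall]\label{cor-wall}
Let $(X_t,\Theta_t)$ be a one-parameter family of abelian pairs of type
$(d_1,\dots,d_g)$ with limit $(X,\Theta)$. For every rational number $c$
with $0<c\leq1/d_g$, the stable limit of $(X_t,c\Theta_t)$ is
$(X,c\Theta)$. This remains true for some $c>1/d_g$ if and only if no
$\Theta|_O$ has a component of multiplicity $d_g$.

If $d_g\geq2$, then there is a family of this type such that
$(X_t,c\Theta_t)$ is stable for all $0<c\leq1$, and such that its stable
limit is different from $(X,c\Theta)$ for all $1/d_g<c\leq1$.
\end{cor}

\begin{proof}
The divisor $K_X+c\Theta$ is ample for every $c>0$. So Alexeev's family,
with coefficient $c$, is a family of stable pairs near the special fiber
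exactly when $c\leq\lct(X;\Theta)$. As stable limits are unique, the first
part follows from Theorem \ref{thm-main} (5). The family in Example
\ref{ex-sharp} proves the second part.
\end{proof}

The final example shows that the multiple component in Theorem
\ref{thm-main} (2) may appear only on a smaller orbit.

\begin{ex}\label{ex-reduced}
Let $C$ be an irreducible nodal cubic with node $o$, let $p\in C$ be a
smooth point, and let $m\geq3$. The line bundle $N=\mathcal O_C(mp)$ is very
ample. Let $s$ be a section of $N$ with divisor $mp$. On $X=C\times C$,
consider the sections of $N\boxtimes N$ whose restriction to
$\{o\}\times C$ is a scalar multiple of $s$. They form a linear system
whose only base point is $(o,p)$.

A general member $\Theta$ misses the closed orbit $(o,o)$, so it contains
no orbit. By Bertini's theorem it is smooth on the open orbit, and hence it
is reduced. On the orbit $\{o\}\times(C\setminus\{o\})$, however, it
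restricts to $mp$. Therefore $\lct(X;\Theta)=1/m$ by Corollary
\ref{cor-pluri}.
\end{ex}

\end{document}
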